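\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sH}{\mathscr{H}}

\begin{document}

\title{Absolutely continuous Floquet spectrum and cyclotron acceleration
by a time periodic singular flux tube of finite strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study a charged particle in the plane subject to a
homogeneous magnetic field and to an Aharonov--Bohm flux oscillating in
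resonance with the cyclotron motion. The dynamics is treated without
approximation, in every angular momentum sector in which the flux never
cancels the angular momentum. For the quantum particle, at every
resonance and without a smallness assumption, we exclude singular
continuous Floquet spectrum, diagonalize the absolutely continuous part
of the Floquet operator and find the acceleration rate of every state.
If the flux has the cyclotron frequency and just two critical points per
period, then there are no bound states: the spectrum is purely
absolutely continuous and every state gains energy linearly in time. The
same holds at all other resonances for weak fluxes of generic shape.
Under the former assumption we also prove that every classical
trajectory is accelerated and obeys the law conjectured by Asch, Kalvoda
and \v{S}\v{t}ov\'\i\v{c}ek.
\end{abstract}

\section{Introduction}

Consider a particle of unit mass and charge in the plane, exposed to a
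homogeneous magnetic field and to a flux line through the origin whose
strength $\Phi(t)$ is a smooth function of period $2\pi/\Omega$. In
units in which $\hbar$ and the cyclotron frequency equal $1$, the
Hamiltonian is
\begin{equation}\label{eq:H}
H(t)=\frac12\Big(p+\Big(\frac12-\frac{\Phi(t)}{2\pi|q|^2}\Big)q^\perp\Big)^2,
\qquad q^\perp=(-q_2,q_1).
\end{equation}
Asch, Kalvoda and \v{S}\v{t}ov\'\i\v{c}ek \cite{AKS} discovered that a
resonant flux accelerates the classical particle. They analyzed a first
order averaged Hamiltonian and a decoupled system, and stated the law of
acceleration for the true equations as a conjecture. Kalvoda and
\v{S}\v{t}ov\'\i\v{c}ek \cite{KS} considered the quantum particle in a
weak sinusoidal flux. They showed that the first order approximation to
the Floquet operator is absolutely continuous and derived an
acceleration rate from it. Such approximations are valid only for finite
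times. They do not determine the spectrum of the true Floquet operator,
and they do not tell whether some states or trajectories escape
acceleration.

Here we treat these questions for the true dynamics. We determine the
continuous spectrum of the Floquet operator at all resonances. We then
show that at the principal resonance a flux with one maximum per period,
weak or strong, accelerates \emph{every} quantum state and \emph{every}
classical trajectory.

The reason for the latter effect is elementary. Put
$a=|p_\theta-\Phi/2\pi|$, where $p_\theta$ is the angular momentum. Along
a classical trajectory $x=|q|^2/2$ satisfies $x'''+x'=aa'/x$. Hence for
any linear combination $w$ of $1$, $\cos t$ and $\sin t$,
\begin{equation}\label{eq:idea}
\frac{\mathrm d}{\mathrm dt}\big(wx''-w'x'+(w''+w)x\big)=\frac{w\,aa'}{x}\,.
\end{equation}
If $a'$ has two zeros per cyclotron period, $w$ can be chosen with the
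sign of $a'$, and we obtain an increasing quantity. The identity
survives quantization exactly. Its integral over a period is known in
geometry, as the Kazdan--Warner type obstruction to periodic solutions
of $u''+u=g(t)u^{-3}$ found by Ai, Chou and Wei \cite{ACW}. We use it as a
Lyapunov function and as a positive commutator in the sense of Putnam
\cite{Put}.

Let us compare with other resonant oscillators. Graffi and Yajima
\cite{GY} proved absolute continuity of the Floquet spectrum for the
linearly forced oscillator with a small perturbation. Delort \cite{Del}
and Maspero \cite{Mas1} constructed pseudodifferential perturbations of
the oscillator which produce energy growth, in \cite{Mas1} for all
solutions. Maspero \cite{Mas2} showed by Mourre theory that generic
periodic perturbations of order zero admit some growing solutions, and
our conjugate operator in Section~\ref{sec:floquet} is modeled on his.
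These results do not cover (\ref{eq:H}). There the perturbation is an
inverse square potential, and in the moving eigenbasis its symbol is
discontinuous. On the classical side, Ortega and Rojas \cite{OR} proved
that all solutions of the Pinney equation are unbounded under a small
additive resonant force.

Section~\ref{sec:results} contains the statements. In
Section~\ref{sec:basis} the Schr\"odinger equation is rewritten in the
moving eigenbasis. Sections~\ref{sec:floquet}, \ref{sec:bound} and
\ref{sec:classical} give the proofs concerning the continuous spectrum,
the bound states and the classical motion, respectively.

\section{Main results}\label{sec:results}

\subsection{The Hamiltonian}

The angular momentum $p_\theta$ is conserved, and in the quantum case it
is an integer. We fix its value and put
\[
\alpha(t)=p_\theta-\frac{\Phi(t)}{2\pi},\qquad a(t)=|\alpha(t)|.
\]
As in \cite{AKS,KS}, \emph{we assume throughout that $\alpha$ has no
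zeros}. For a given flux this leaves out at most finitely many quantum
sectors, and none if $\Phi/2\pi$ takes no integer value. Except in
Theorem~\ref{thm:weak}, the size of $\Phi$ is not restricted further.

In the variable $x=|q|^2/2$ the sector is $\sH=L^2(\mathbb R_+,\mathrm dx)$,
and
\[
H(t)=K(a(t))+\frac{\alpha(t)}2,\qquad
K(a)=-\partial_x\,x\,\partial_x+\frac{a^2}{4x}+\frac x4 .
\]
We take the Friedrichs extension. Its form domain does not depend on
$a>0$, so $K(a(t))$ generates a unique unitary propagator $U(t)$,
$U(0)=1$, which solves the Schr\"odinger equation in the form sense
\cite{Kis}. The propagator of $H(t)$ differs from $U(t)$ by a scalar
phase. On $L^2(\mathbb R^2)$ the propagator is the direct sum over the
sectors.

\subsection{The Floquet operator and the acceleration rate}

Let $\Omega=\mu/\nu$ with $\mu,\nu\in\mathbb N$ coprime. Put $T=2\pi\nu$,
$U=U(T)$ and, for $\tau\in\mathbb T=\mathbb R/2\pi\mathbb Z$,
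\[
\bar a(\tau)=\frac1\nu\sum_{j=0}^{\nu-1}a(\tau+2\pi j),\qquad
f(\tau)=e^{-i\pi\nu(\bar a(\tau)+1)}.
\]
The resonance condition of \cite{AKS} says that $\bar a$ is not constant.
Let $\Sigma=\{\tau\in\mathbb T;\ \bar a'(\tau)>0\}$. The values of $f$ at
critical points of $\bar a$ are called thresholds. By $P_\ac$ we denote
the projection onto the absolutely continuous subspace $\sH_\ac$ of $U$.

\begin{theorem}\label{thm:floquet}
Suppose $\bar a$ has finitely many critical points in $\mathbb T$.
\begin{enumerate}
\item[(i)] $U$ has no singular continuous spectrum. A closed arc free of
thresholds contains finitely many eigenvalues, counted with multiplicity.
\item[(ii)] There is a unitary map $\mathcal F:\sH_\ac\to L^2(\Sigma)$
which transforms $U$ into multiplication by $f$.
\item[(iii)] Let $\gamma=\mathcal F^{-1}\frac12\bar a'\,\mathcal FP_\ac$. For
every $\psi\in D(H(0))$,
\begin{equation}\label{eq:rate}
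\lim_{t\to+\infty}\frac1t\,U(t)^*H(t)U(t)\psi=\gamma\psi .
\end{equation}
\end{enumerate}
\end{theorem}

Thus $\gamma\ge0$, and its kernel is the closed span of the eigenvectors
of $U$. The variable $\tau$ is the limiting time, modulo the cyclotron
period, at which the particle passes the flux line. For $\nu=1$ the rate
is $|\Phi'(\tau)|/4\pi$, as predicted in \cite{AKS}. The resonance
condition is also necessary for linear growth.

\begin{proposition}\label{prop:nonres}
If $\Omega$ is irrational, or if $\Omega$ is rational and $\bar a$ is
constant, then (\ref{eq:rate}) holds with $\gamma=0$. In the second case
$U$ has pure point spectrum.
\end{proposition}

\subsection{Absence of bound states}

\begin{theorem}\label{thm:main}
Suppose $\Omega=1$ and $\Phi'$ has exactly two zeros per period. Then $U$
is purely absolutely continuous, and
\[
\lim_{t\to+\infty}\frac1t\langle U(t)\psi,H(t)U(t)\psi\rangle
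=\langle\psi,\gamma\psi\rangle>0
\quad\text{for every }\psi\in D(H(0))\setminus\{0\}.
\]
If $\Phi/2\pi$ takes no integer value, both assertions hold on the whole
space $L^2(\mathbb R^2)$.
\end{theorem}

At the other resonances we need the flux to be weak.

\begin{theorem}\label{thm:weak}
Let $a(t)=a_0+\epsilon u(t)$, where $a_0>0$ and $u$ is smooth and real
with period $2\pi\nu/\mu$. Write $\bar u(\tau)=\sum_k\bar u_ke^{-ik\tau}$
and $F(z)=\sum_{k\ge1}\bar u_kz^k$. Suppose $\bar u$ has finitely many
critical points in $\mathbb T$ and $F'(z)\ne0$ for $|z|=1$. Then for all
sufficiently small $\epsilon>0$, $U$ is purely absolutely continuous and
$\gamma$ has trivial kernel.
\end{theorem}

The hypotheses hold for an open dense set of functions $u$. They hold in
particular for $u=\sin\mu t$, $\mu\in\mathbb N$, which is the model of
\cite{KS}.

\subsection{The classical motion}

The radius $r=|q|$ obeys
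\begin{equation}\label{eq:radial}
r''+\frac r4=\frac{a(t)^2}{r^3},
\end{equation}
and all solutions are global \cite[Proposition~3.1]{AKS}. The
action-angle coordinates of \cite{AKS} are given by
\[
r^2=4I+2a+4\sqrt{I(I+a)}\,\sin\varphi,\qquad
rr'=2\sqrt{I(I+a)}\,\cos\varphi .
\]

\begin{theorem}\label{thm:classical}
Suppose $\Omega=1$ and $\Phi'$ has exactly two zeros per period. For
every solution of (\ref{eq:radial}) there is $\tau_\infty$ with
$a'(\tau_\infty)>0$ such that, as $t\to+\infty$,
\[
I(t)=\frac12\,a'(\tau_\infty)\,t+O(\log t),\qquad
\varphi(t)=t-\tau_\infty-\frac\pi2+O(t^{-1}).
\]
\end{theorem}

This is the law of \cite[Conjecture~2.5]{AKS}, with smaller errors. The
conjecture concerns trajectories which have reached the regime of
acceleration, and the point of the theorem is that all of them do.

\smallskip
{\scshape Remarks.} (i) Theorem~\ref{thm:classical} fails for
$\Omega=2,3,\dots$. For a weak flux the circular orbit then persists as
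a periodic one by the implicit function theorem, since the linearized
period map is conjugate to the rotation by $2\pi/\Omega$. By
Theorem~\ref{thm:weak}, generically no quantum bound state corresponds
to this orbit.\\
(ii) We do not decide whether $U$ can have eigenvalues in resonant cases
not covered by Theorems~\ref{thm:main} and \ref{thm:weak}. Nor do we
treat sectors in which $\alpha$ vanishes.

\section{Derivation of the Hamiltonian in the moving eigenbasis}
\label{sec:basis}

The operator $K(a)$ has the eigenvalues $n+(a+1)/2$, $n\ge0$, with
normalized eigenfunctions
$\ell_n=(n!/\Gamma(n+a+1))^{1/2}x^{a/2}e^{-x/2}L_n^{(a)}(x)$. They depend
smoothly on $a$ in the form norm. From
$L_n^{(a)}=\sum_{k\le n}L_k^{(a-1)}$ one obtains
\[
R_{mn}:=\Big\langle\ell_m,\frac ax\,\ell_n\Big\rangle
=\prod_{j=n+1}^m\Big(1+\frac aj\Big)^{-1/2}\quad(m\ge n),
\qquad R_{nm}=R_{mn}.
\]
Since $\partial_aK=a/2x$, differentiating the eigenvalue equation gives
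$\langle\partial_a\ell_m,\ell_n\rangle=R_{mn}/(2(m-n))$ for $m\ne n$, a
formula from \cite{AHS}. At time $t$ we identify $\sH$ with
$\ell^2=\ell^2(\mathbb Z_+)$ by means of the basis $\ell_n$ with
$a=a(t)$. Let $Ne_n=ne_n$, $Se_n=e_{n+1}$ and $\Lambda=N+1$. Up to the
scalar term $(a+1)/2$, the Schr\"odinger equation becomes
\[
ic'=h(t)c,\qquad h=N+a'Q(a),\qquad
Q_{mn}=\frac{iR_{mn}}{2(m-n)},\quad Q_{nn}=0 .
\]

For $g(\tau)=\sum_kg_ke^{-ik\tau}$ let $\Op(g)$ be the Toeplitz matrix
$(g_{m-n})$. Then $S=\Op(e^{-i\tau})$. Replacing $R_{mn}$ by $1$ in $Q$
gives $Q_0=\Op(\zeta)$, where $\zeta(\tau)=(\pi-\tau)/2$ for
$0<\tau<2\pi$.

\begin{lemma}\label{lem:matrix}
Let $a$ vary in a compact subset of $]0,\infty[$. There is
$\sigma\in\,]0,1[$ such that, for every $k\ge0$,
\begin{align}
|\partial_a^k(Q-Q_0)_{mn}|&\le \frac{C_k}{m+n+1},\label{eq:b1}\\
|\partial_a^k[Q,S]_{mn}|&\le \frac{C_k}{(m+1)(n+1)},\label{eq:b2}\\
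|\partial_a^kQ_{mn}|&\le\frac{C_k}{m-n}\Big(\frac{n+1}{m+1}\Big)^\sigma
\qquad(m>n).\label{eq:b3}
\end{align}
For $k=1$ the constant in (\ref{eq:b1}) depends only on a lower bound
for $a$.
\end{lemma}

\begin{proof}
Let $m>n$ and $s=\sum_{j=n+1}^m1/j$. By concavity,
$\log(1+a/j)\ge j^{-1}\log(1+a)$. So $R_{mn}\le e^{-2\sigma s}$, with
$\sigma$ depending only on a lower bound for $a$. Moreover,
$\log R_{mn}$ and its derivatives in $a$ are $O(s)$, and
$|\partial_a\log R_{mn}|\le s/2$. Hence
\[
|\partial_a^k(R_{mn}-1)|\le C_k\min\{s,1\},\qquad
|\partial_a^kR_{mn}|\le C_ke^{-\sigma s}.
\]
As $\min\{s,1\}\le2(m-n)/(m+1)$ and $s\ge\log\frac{m+1}{n+1}$, this gives
(\ref{eq:b1}), (\ref{eq:b3}) and the last assertion.

The entry $[Q,S]_{mn}$ vanishes for $m=n+1$ and equals $Q_{0,n+1}$ for
$m=0$. Otherwise it equals
\[
\frac{iR_{mn}}{2(m-n-1)}
\Big(\Big(1+\frac a{n+1}\Big)^{\pm1/2}-\Big(1+\frac am\Big)^{\pm1/2}\Big),
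\]
where $\pm$ is the sign of $m-n-1$. The mean value theorem in the
variable $1/m$ gives (\ref{eq:b2}).
\end{proof}

By (\ref{eq:b1}) and Hilbert's inequality, $Q(a)$ is bounded and smooth
in norm. So the evolution preserves $D(N)$ and is strongly continuous on
it. For a matrix function $X(t)$ put
$\widetilde X(t)=e^{itN}X(t)e^{-itN}$. Then
\[
U(t)=e^{-\frac i2\int_0^t(a+1)}e^{-itN}V(t),\qquad
iV'=WV,\quad V(0)=1,\quad W=a'\widetilde Q .
\]
On $D(N)$ we have the usual identity for the energy,
\begin{equation}\label{eq:energy}
\frac{\mathrm d}{\mathrm dt}\,V^*(N+W)V=V^*\widetilde{h'}\,V,\qquad
h'=a''Q+(a')^2\partial_aQ .
\end{equation}
The matrix $R$ is positive with unit diagonal, so
$\|Q\|\le\|Q_0\|=\pi/2$ by Schur's theorem on entrywise products. Since
$H(t)=N+(a+\alpha+1)/2$ in the moving basis, (\ref{eq:energy}) and
Lemma~\ref{lem:matrix} imply
\begin{equation}\label{eq:uniform}
\|U(t)^*H(t)U(t)-H(0)\|\le C(1+|t|),
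\end{equation}
where $C$ depends only on $\Phi$ and on a lower bound for $a$.

The next lemma is the quantum form of (\ref{eq:idea}). Let
$Je_n=k_ne_{n+1}$ with $k_n=\sqrt{(n+1)(n+1+a)}$.

\begin{lemma}\label{lem:sl2}
Let $w(t)=w_0+w_1e^{-it}+\overline{w_1}e^{it}$ with $w_0$ real, and
\[
L(t)=w_0\Big(N+\frac{a+1}2\Big)+w_1e^{-it}J+\overline{w_1}e^{it}J^*.
\]
Then $L'+i[h,L]=\frac12wa'R$ as forms on $D(N)$.
\end{lemma}

\begin{proof}
We have $i[Q,N]=(R-1)/2$ and $[N,J]=J$. It remains to show
$\partial_aJ+i[Q,J]=R/2$. For $m\ne n+1$,
\[
i[Q,J]_{mn}=-\frac{R_{m,n+1}k_n-k_{m-1}R_{m-1,n}}{2(m-n-1)},\qquad k_{-1}=0.
\]
The two terms in the numerator equal $(n+1+a)R_{mn}$ and $(m+a)R_{mn}$ if
$m>n+1$. They equal $(n+1)R_{mn}$ and $mR_{mn}$ if $m\le n$. In both
cases the result is $R_{mn}/2$. For $m=n+1$ the commutator vanishes and
$\partial_ak_n=R_{n+1,n}/2$. All the forms involved are continuous on
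$D(N)$, because $0<R_{mn}\le1$ and $D(N)\subset\ell^1$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:floquet} and
Proposition~\ref{prop:nonres}}\label{sec:floquet}

A shift of the origin of time conjugates the Floquet operator and
translates $\bar a$. Both statements are invariant under it, so in this
section we assume $a'(0)=0$. In the first subsection $T$ is any period
of $a$.

\subsection{The symbol of the Floquet operator}

Let $\sB$ be the $*$-algebra of operators $X$ on $\ell^2$ for which both
$\Lambda^{1/4}X\Lambda^{-1/4}$ and $\Lambda^{-1/4}X\Lambda^{1/4}$ are
bounded. Let $\sN$ be the set of $X$ for which $\Lambda^{1/4}X$ and
$X\Lambda^{1/4}$ are Hilbert--Schmidt. It is a two-sided ideal in $\sB$.
We write $X\equiv Y$ if $X-Y\in\sN$, with bounds uniform in $t\in[0,T]$
when the operators depend on time.

The Schur test with the weights $(n+1)^{-1/2}$ shows that the matrix
\begin{equation}\label{eq:schur}
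\frac1{m+n+1}\Big(\Big(\frac{m+1}{n+1}\Big)^{1/4}
+\Big(\frac{n+1}{m+1}\Big)^{1/4}\Big)
\end{equation}
is bounded. So matrices with entries $O(1/(m+n+1))$ belong to $\sB$. If
$g$ has bounded variation then $g_k=O(1/|k|)$, and the entries of
$\Lambda^{\pm1/4}\Op(g)\Lambda^{\mp1/4}-\Op(g)$ are dominated by a
multiple of (\ref{eq:schur}). Hence $\Op(g)\in\sB$. It follows that $W(t)$
and, by the Dyson series, $V(t)$ are bounded in $\sB$ on $[0,T]$.

Furthermore,
\begin{equation}\label{eq:product}
\Op(g)\Op(\hat g)\equiv\Op(g\hat g)
\end{equation}
if $g$, $\hat g$ have bounded variation and one of them is Lipschitz.
Indeed, the difference is, up to sign, the product of the Hankel matrices
$(g_{m+n+1})$ and $(\hat g_{-m-n-1})$. Both lie in $\sB$. The one with a
Lipschitz symbol lies in $\sN$, since then $\sum k^2|g_k|^2<\infty$.

Put $\zeta_t(\tau)=\zeta(\tau-t)$, so that
$\widetilde Q_0(t)=\Op(\zeta_t)$, and
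\[
v_t=\exp\Big(-i\int_0^ta'(s)\zeta_s\dd s\Big),\qquad
g=\int_0^Ta''(s)\zeta_s\dd s .
\]
Since $\zeta'=\pi\delta-\frac12$ on $\mathbb T$, the functions $v_t$ and
$g$ are Lipschitz in $\tau$, uniformly in $t\in[0,T]$.

\begin{lemma}\label{lem:average}
Let $B(t)$ be a matrix with $C^1$ entries such that
$|B_{mn}|+|B'_{mn}|\le C/(1+\min\{m,n\})$. Then the form
$\int_0^tV^*\widetilde BV\dd s$ on $D(N)$ is given by an operator
$\equiv0$. If in addition $B(t)$ is uniformly bounded, then also
$\int_0^tV^*\widetilde B\Op(v_s)\dd s\equiv0$.
\end{lemma}

\begin{proof}
Let $G(t)=\int_0^t\widetilde B\dd s$. One integration by parts gives
\[
|G_{mn}|\le\frac C{(1+\min\{m,n\})(1+|m-n|)} .
\]
As $1+\max\{m,n\}\le(1+\min\{m,n\})(1+|m-n|)$, we get $G\equiv0$. For
$Y=V$ or $Y=\Op(v_s)$,
\[
\int_0^tV^*\widetilde BY\dd s=V^*GY(t)-\int_0^t\big((V^*)'GY+V^*GY'\big)\dd s .
\]
The operators $V^*$, $Y$ and their strong derivatives are bounded in
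$\sB$, so the right-hand side is $\equiv0$.
\end{proof}

\begin{proposition}\label{prop:symbol}
One has $V(t)\equiv\Op(v_t)$. For $V=V(T)$ and every $k\ge0$,
\begin{equation}\label{eq:comm}
V^*S^kNV-S^kN\equiv\Op(e^{-ik\tau}g),
\end{equation}
and $V^*SV-S$ is trace class.
\end{proposition}

\begin{proof}
By (\ref{eq:product}),
\[
\frac{\mathrm d}{\mathrm dt}V^*\Op(v_t)
\equiv ia'\,V^*(\widetilde Q-\widetilde Q_0)\Op(v_t).
\]
By (\ref{eq:b1}) and Lemma~\ref{lem:average}, $V^*\Op(v_t)\equiv1$. This
is the first claim. With (\ref{eq:product}) it implies
$V^*\Op(\phi)V\equiv\Op(\phi)$ for every $\phi$ of bounded variation.

Next we differentiate the product $(V^*S^kV)(V^*(N+W)V)$ on $D(N)$. By
(\ref{eq:energy}) the derivative is
\[
V^*\big(i[W,S^k]N+i[W,S^k]W+S^k\widetilde{h'}\big)V .
\]
Here $[W,S^k]=a'e^{-ikt}\widetilde{[Q,S^k]}$. The matrix
$[Q,S^k]=\sum_jS^j[Q,S]S^{k-1-j}$ obeys (\ref{eq:b2}), with constants
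depending on $k$. So Lemma~\ref{lem:average} applies to the first term,
and the second term is $\equiv0$. By (\ref{eq:b1}) the lemma also applies
to $S^k(\widetilde{h'}-a''\widetilde Q_0)$. What remains is
\[
a''V^*S^k\Op(\zeta_t)V\equiv a''\Op(e^{-ik\tau}\zeta_t).
\]
Integrating over $[0,T]$ and using $W(0)=W(T)=0$ we get (\ref{eq:comm}).

Finally, let $X=V^*SV-S\equiv0$. By (\ref{eq:comm}) with $k=0$ and $k=1$,
\[
XV^*NV=(V^*SNV-SN)-S(V^*NV-N)\equiv0 .
\]
Thus $X=(XV^*\Lambda V)(V^*\Lambda^{-1}V)$ is a product of two
Hilbert--Schmidt operators.
\end{proof}

Now let $T=2\pi\nu$. Then $e^{-iTN}=1$, and integration by parts gives
$\int_0^Ta'\zeta_s\dd s=\pi\nu\bar a-\frac12\int_0^Ta$. In the same way
one computes $g$. Therefore
\begin{equation}\label{eq:symbol}
U\equiv\Op(f),\qquad g=\pi\nu\bar a',
\end{equation}
and $V$ may be replaced by $U$ in (\ref{eq:comm}).

\subsection{Absence of singular continuous spectrum}

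We use two results from \cite[Section~2]{FRT}. Let $U$ be unitary and $A$
self-adjoint. Suppose $U$ preserves a core of $A$, and $B=U^*AU-A$ is
bounded on that core; then $U$ is of class $C^1(A)$.
\begin{enumerate}
\item[(V)] One has $1_{\{\lambda\}}(U)\,B\,1_{\{\lambda\}}(U)=0$ for
every $\lambda$.
\item[(M)] Suppose that $s\mapsto e^{-isA}UBe^{isA}$ is H\"older
continuous in norm. Suppose also that, for an open set $\Theta$ and some
$c>0$, the operator $1_\Theta(U)(B-c)1_\Theta(U)$ is bounded below by a
compact operator. Then $U$ has no singular continuous spectrum in
$\Theta$, and finitely many eigenvalues there, counted with multiplicity.
\end{enumerate}

For a real trigonometric polynomial $w=\sum w_ke^{-ik\tau}$ put
\[
A_w=w_0N+\sum_{k\ge1}\big(w_kS^kN+\overline{w_k}\,NS^{*k}\big).
\]
Both $A_w$ and $[A_w,N]$ are band matrices with entries $O(n+1)$. By
Nelson's commutator theorem, $A_w$ is essentially self-adjoint on $D(N)$.
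By (\ref{eq:comm}),
\[
B=U^*A_wU-A_w=\Op(wg)+X,\qquad X\in\sN .
\]
Since $wg$ is smooth, $[\Op(wg),A_w]$ is bounded. So $\Op(wg)$, like $U$,
is Lipschitz in $s$ under conjugation by $e^{isA_w}$. By interpolation,
$\|(e^{isA_w}-1)\Lambda^{-1/4}\|\le C|s|^{1/4}$, so $X$ is H\"older of
order $1/4$. This verifies the regularity hypothesis in (M).

Let $\Theta$ be an open arc whose closure contains no threshold. Choose a
real continuous function $\chi$, equal to $1$ on $\Theta$ and vanishing
near the thresholds. On the support of $\chi\circ f$ we have $g^2\ge2c$
for some $c>0$. Choose $w$ so close to $g$ that $wg\ge c$ there. Modulo
compact operators, $\Op$ is a $*$-homomorphism on $C(\mathbb T)$. Hence,
by (\ref{eq:symbol}),
\[
\chi(U)(B-c)\chi(U)=\Op\big((\chi\circ f)^2(wg-c)\big)+\text{compact},
\]
and the Toeplitz operator on the right is nonnegative. So (M) applies.
There are finitely many thresholds, and Theorem~\ref{thm:floquet}(i)
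follows.

\subsection{The asymptotic phase and the energy}

If $Y$ is bounded and $[U,Y]$ is trace class, then $U^{-n}YU^nP_\ac$
converges strongly as $n\to\pm\infty$. This is Pearson's theorem
\cite{Pea} for unitary operators. It follows from the self-adjoint
version applied to $\theta(U)$, where $\theta$ is a smooth function on
the circle which equals a branch of the argument on a given arc.

By Proposition~\ref{prop:symbol} we may take $Y=S^k$ or $Y=S^{*k}$. By
uniform approximation, the strong limits
\[
\Gamma_\pm(w)=\lim_{n\to\pm\infty}U^{-n}\Op(w)U^nP_\ac
\]
exist for all $w\in C(\mathbb T)$. They commute with $U$. Compact
operators do not contribute to such limits, so $\Gamma_\pm$ are unital
$*$-representations of $C(\mathbb T)$ on $\sH_\ac$. We write them as
$\Gamma_\pm(w)=w(\tau_\pm)$, where $\tau_\pm$ are observables with values
in $\mathbb T$. By (\ref{eq:symbol}), $U=f(\tau_\pm)$ on $\sH_\ac$.

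Let $B_0=U^*NU-N\equiv\Op(g)$. On $D(N)$,
\begin{equation}\label{eq:cesaro}
\frac1n(U^{-n}NU^n-N)=\frac1n\sum_{j=0}^{n-1}U^{-j}B_0U^j .
\end{equation}
On $\sH_\ac$ the right-hand side converges strongly to $g(\tau_+)$. On an
eigenvector $\phi$ with eigenvalue $\lambda$ it converges, by the mean
ergodic theorem, to $1_{\{\lambda\}}(U)B_0\phi$. This vector is zero by
(V) with $A=N$. Since there is no singular continuous spectrum, the
strong limit is $g(\tau_+)P_\ac$. Write $t=nT+s$ with $0\le s<T$ and use
(\ref{eq:uniform}) on $[0,T]$. We obtain (\ref{eq:rate}) with
\[
\gamma=\tfrac12\bar a'(\tau_+)P_\ac .
\]

From $N\ge0$ we get $g(\tau_+)\ge0$. The same argument with
$n\to-\infty$ gives $g(\tau_-)\le0$. If $\Delta\subset\mathbb T$ is a
null set then so is $f(\Delta)$. Since $U=f(\tau_\pm)$ on $\sH_\ac$, the
spectral measures of $\tau_\pm$ are absolutely continuous. Hence $\tau_+$
is concentrated on $\Sigma$, and $\tau_-$ on $\{\bar a'<0\}$.

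It remains to show that the multiplicity function $M(\tau)$ of $\tau_+$
equals $1$ almost everywhere on $\Sigma$. We do this by computing a trace
in two ways, in the spirit of \cite{HH}. Represent $\sH_\ac$ as
$\bigoplus_iL^2(\Sigma_i)$, with $\tau_+$ acting by multiplication. We may
choose the sets $\Sigma_i\subset\Sigma$ so that $f$ is injective on each
of them. Then $M=\sum_i1_{\Sigma_i}$. Let $\psi_i=(\nu\bar a'/2)^{1/2}$ in
the $i$th summand. The substitution $y=\pi\nu\bar a(\tau)$ shows that
$\{U^n\psi_i\}_{n\in\mathbb Z}$ satisfies Parseval's identity in that
summand. These vectors, together with an orthonormal basis of
eigenvectors, can therefore be used to compute traces.

Let $w\in C_c^\infty(\Sigma)$ be real, $Y=\Op(w)$ and $X=U^*YU-Y$. Then
$X$ is trace class, because $\|[U,S^k]\|_1\le k\|[U,S]\|_1$. In
$\Tr(U^jX)$ the eigenvectors contribute zero, and the sum over $n$
telescopes. Since $w(\tau_-)=0$,
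\begin{equation}\label{eq:trace}
\Tr(U^jX)=\sum_i\langle\psi_i,U^jw(\tau_+)\psi_i\rangle
=\frac\nu2\sum_i\int_{\Sigma_i}f^jw\,\bar a'\dd\tau .
\end{equation}
Taking $j=0$ and $w\ge0$ shows that $M$ is locally integrable on $\Sigma$.

For $j=1$ the left-hand side is $\Tr[Y,U]$. For $k>0$, the sum of the
diagonal entries of $[S^k,U]$ with indices up to $m$ equals
$-\sum_{n=m-k+1}^mU_{n,n+k}$. By (\ref{eq:symbol}) it tends to
$-kf_{-k}$. Likewise $\Tr[S^{*k},U]=kf_k$. Consequently
\[
\Tr[Y,U]=-\sum_kk\,w_kf_{-k}=\frac i{2\pi}\int wf'\dd\tau
=\frac\nu2\int fw\,\bar a'\dd\tau .
\]
Comparing with (\ref{eq:trace}) we find $\int fw\bar a'(M-1)\dd\tau=0$
for all $w$. So $M=1$ almost everywhere on $\Sigma$. The spectral
representation of $\tau_+$ is the required map $\mathcal F$, and
Theorem~\ref{thm:floquet} is proved.

\begin{proof}[Proof of Proposition~\ref{prop:nonres}]
If $\bar a$ is constant then, by (\ref{eq:symbol}), $U$ is a scalar plus a
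compact operator. So it has pure point spectrum. We have seen that the
means (\ref{eq:cesaro}) tend to zero on eigenvectors.

If $\Omega$ is irrational, take $T=2\pi/\Omega$ and $U=U(T)$.
Proposition~\ref{prop:symbol} again gives $B_0\equiv\Op(g)$, where $g$ is
continuous with mean zero. Moreover,
$U^*\Op(w)U-\Op(w(\cdot-T))$ is compact for continuous $w$. By Weyl's
equidistribution theorem, for any $\delta>0$ there is $m$ such that
$B_m=m^{-1}\sum_{j<m}U^{-j}B_0U^j$ is within $\delta$ of a compact
operator. Replacing $B_0$ by $B_m$ changes (\ref{eq:cesaro}) by $O(m/n)$.
By Wiener's theorem, the means of a compact operator tend to zero
strongly on the continuous subspace. So (\ref{eq:cesaro}) tends to zero
there. It tends to zero on eigenvectors as before.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:weak}}
\label{sec:bound}

In both cases Theorem~\ref{thm:floquet} applies, and our task is to
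exclude eigenvalues.

\subsection{The principal resonance}

Let $t_-<t_+<t_-+2\pi$ be a point of minimum and a point of maximum of
$a$, and put
\begin{equation}\label{eq:w}
w(t)=\sin\frac{t-t_-}2\,\sin\frac{t_+-t}2 .
\end{equation}
This is a trigonometric polynomial of degree one. One has $wa'>0$ except
at $t_\pm$ modulo $2\pi$.

Let $L(t)$ be the $2\pi$-periodic operator of Lemma~\ref{lem:sl2}. Then
$L(0)-A_w$ is bounded, so $L(0)$ is essentially self-adjoint on $D(N)$.
Furthermore, $B=U^*L(0)U-L(0)$ is bounded by (\ref{eq:comm}). (The proof
of (\ref{eq:comm}) gives boundedness for any origin of time.) By
Lemma~\ref{lem:sl2},
\[
B=\frac12\int_0^{2\pi}wa'\,V^*\widetilde RV\dd t
\]
as forms on $D(N)$. From $x\le4K(a)$ we get
$R=a/x\ge\frac a4K(a)^{-1}\ge c\Lambda^{-1}$. Hence
\[
\langle\psi,B\psi\rangle\ge
\frac c2\int_0^{2\pi}wa'\,\|\Lambda^{-1/2}V(t)\psi\|^2\dd t .
\]
Both sides are continuous on $\ell^2$, so this holds for all $\psi$. The
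right-hand side is positive for $\psi\ne0$. By (V), $U$ has no
eigenvectors, and Theorem~\ref{thm:floquet} gives the assertions in one
sector.

If $\Phi/2\pi$ takes no integer value, then all sectors satisfy our
assumptions with a common lower bound for $a$. By (\ref{eq:uniform}), the
limit (\ref{eq:rate}) passes to the direct sum. Absolute continuity and
the triviality of the kernel of $\gamma$ pass to it as well. This proves
Theorem~\ref{thm:main}.

\subsection{Weak fluxes}

Let $Ze_n=D_ne_{n+1}$, with $D_n=(1+a_0/(n+1))^{-1/2}$. Then $Z$ is
multiplication by $z$ on the Bergman space of the unit disk with the
weight $(1-|z|^2)^{a_0-1}$. The entry $(Z^k)_{n+k,n}$ equals $R_{n+k,n}$
at $a=a_0$. Comparing entries we find
\begin{equation}\label{eq:first}
\frac1T\int_0^Tu'(t)\,e^{itN}Q(a_0)e^{-itN}\dd t=\Re F(Z).
\end{equation}
Put $Y=\Im F(Z)$ and $\mathcal C=[F(Z)^*,F(Z)]$, so that
$i[\Re F(Z),Y]=\mathcal C/2$. The positivity of $\mathcal C$ is the
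classical hyponormality of multiplication operators. We need a
quantitative version of it.

\begin{lemma}\label{lem:hypo}
The matrix $\Lambda\mathcal C\Lambda$ is bounded, and
$\Lambda\mathcal C\Lambda\ge c_*>0$.
\end{lemma}

\begin{proof}
The commutator $[Z^*,Z]$ is diagonal, with entries
$a_0/((n+a_0)(n+a_0+1))$. By the Leibniz rule, $[Z^{*j},Z^k]$ is a sum of
$jk$ products, each containing this commutator once. The operators
$\Lambda^{\pm1}Z^k\Lambda^{\mp1}$ have norm at most $k+1$ and differ from
$S^k$ by compact operators. Since the $\bar u_k$ decrease rapidly,
\[
\Lambda\mathcal C\Lambda=a_0\Op\big(|F'(e^{-i\tau})|^2\big)+\text{compact}.
\]
So the essential spectrum of $\Lambda\mathcal C\Lambda$ is strictly
positive.

Let $P$ be the Bergman projection. For a polynomial $\phi$ one has
$\langle\phi,\mathcal C\phi\rangle=\|(1-P)\overline F\phi\|^2$, and hence
$\Lambda\mathcal C\Lambda\ge0$. Suppose $\Lambda\mathcal C\Lambda y=0$.
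The truncations of $\Lambda y$ correspond to polynomials $\phi_m$, which
converge locally uniformly in the disk to a holomorphic function $\phi$.
Moreover, $\|(1-P)\overline F\phi_m\|\to0$. Applying $\bar\partial$ in
the sense of distributions gives $\overline{F'}\phi=0$. So $\phi=0$ and
$y=0$. Thus the kernel is trivial, and the lemma follows.
\end{proof}

Let $W_l=T^{-1}\int_0^TW(t)e^{ilt/\nu}\dd t$ for $l\in\mathbb Z$.

\begin{lemma}\label{lem:modes}
For small $\epsilon$, uniformly in $l$,
\begin{gather}
\|\Lambda^{-1}W_l\Lambda\|\le C\epsilon(1+|l|)^{-\sigma},\qquad
\|\Lambda[W_l,Y]\Lambda\|\le C\epsilon,\label{eq:m1}\\
\big\|\Lambda\big(i[W_0,Y]-\tfrac\epsilon2\mathcal C\big)\Lambda\big\|
\le C\epsilon^2.\label{eq:m2}
\end{gather}
\end{lemma}

\begin{proof}
We integrate by parts twice in $t$ and use (\ref{eq:b3}) together with
$(n+1)/(m+1)\le1+|m-n|$. This gives
\[
\frac{n+1}{m+1}\,|(W_l)_{mn}|\le
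\frac{C\epsilon}{(1+|m-n|)^{\sigma}\,(1+|\nu(m-n)+l|)^{2}} .
\]
Summing over the diagonals we obtain the first bound.

Write $Z=SD$. Then $[Q,Z]=[Q,S]D+S[Q,D]$ satisfies (\ref{eq:b2}), because
$|D_m-D_n|\le C|m-n|/((m+1)(n+1))$. By the Leibniz rule, $[Q,Z^k]$
satisfies (\ref{eq:b2}) with an extra factor $k^2$. Now
\[
[W_l,Z^k]_{mn}=\frac1T\int_0^Ta'(t)\,[Q(a(t)),Z^k]_{mn}\,
e^{i(m-n-k+l/\nu)t}\dd t .
\]
Two integrations by parts and a summation over the diagonals give
$\|\Lambda[W_l,Z^k]\Lambda\|\le C\epsilon k^2$. If $Q(a(t))$ is replaced
by $Q(a(t))-Q(a_0)$, the bound becomes $C\epsilon^2k^2$. The same bounds
hold for $Z^{*k}$, since $W_l^*=W_{-l}$. Summing over $k$ and using
(\ref{eq:first}) we obtain the other two estimates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Suppose $V(T)\psi=e^{-i\lambda T}\psi$ with $\psi\ne0$. Since
$\|V(T)-1\|\le C\epsilon$, we may take $|\lambda|\le C\epsilon$. The
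function $c(t)=e^{i\lambda t}V(t)\psi$ is $T$-periodic and $C^1$. So
$c=\sum_jc_je^{-ijt/\nu}$ with $\sum_j\|c_j\|<\infty$, and
\[
\Big(\frac j\nu+\lambda\Big)c_j=\sum_kW_{j-k}c_k .
\]
Put $y_j=\Lambda^{-1}c_j$. By H\"older's inequality,
$\sum_{j\ne0}|j|^{-1}(1+|j-k|)^{-\sigma}$ is bounded uniformly in $k$.
Hence (\ref{eq:m1}) gives
$\sum_{j\ne0}\|y_j\|\le C\epsilon\sum_k\|y_k\|$. For small $\epsilon$ it
follows that
\begin{equation}\label{eq:modes}
\sum_{j\ne0}\|y_j\|\le C\epsilon\|y_0\| .
\end{equation}
The derivative of $\langle c,Yc\rangle$ has mean zero over a period. By
(\ref{eq:m1}), (\ref{eq:m2}), (\ref{eq:modes}) and Lemma~\ref{lem:hypo},
\[
0=\sum_{j,k}\big\langle y_j,\Lambda\,i[W_{j-k},Y]\Lambda\,y_k\big\rangle
\ge\Big(\frac{c_*\epsilon}2-C\epsilon^2\Big)\|y_0\|^2 .
\]
For small $\epsilon$ this forces $y_0=0$. Then $c=0$ by
(\ref{eq:modes}), a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:classical}}\label{sec:classical}

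For a solution of (\ref{eq:radial}) put
\[
x=\frac{r^2}2,\qquad
E=\frac{(r')^2}2+\frac{a^2}{2r^2}+\frac{r^2}8=I+\frac a2,\qquad
\kappa=\frac{e^{it}}2\,(2E-x-ix').
\]
Direct computation gives $x''=2E-x$ and
\begin{equation}\label{eq:cl}
E'=\frac{aa'}{2x},\qquad\kappa'=e^{it}E',\qquad|\kappa|^2=E^2-\frac{a^2}4 .
\end{equation}
Since $|E'|\le2|a'/a|E$, the energy changes by a bounded factor on time
intervals of bounded length. When $\kappa\ne0$ we write
$\kappa=|\kappa|e^{i\tau}$ with $\tau$ continuous, and put $s=t-\tau$.
Then $\varphi=s-\pi/2$, and
\[
x=2(E-|\kappa|\cos s),\qquad\tau'=\frac{E'\sin s}{|\kappa|}.
\]
The identity $x^2-a^2\sin^2s=4(E\cos s-|\kappa|)^2$ shows that
$|\tau'|\le|a'|/(2|\kappa|)$, an estimate noted in \cite{AKS}. If
$E\to\infty$, then $s$ is eventually increasing. In that case let $t_n$
be the time at which $s=(2n-1)\pi$, and put $E_n=E(t_n)$,
$\tau_n=\tau(t_n)$.

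\begin{lemma}\label{lem:passage}
Suppose $E(t)\to\infty$. Then $E=E_n+O(1)$ and $\tau=\tau_n+O(E_n^{-1})$
on $[t_n,t_{n+1}]$, and
\[
E_{n+1}=E_n+\pi a'(\tau_n)+O(E_n^{-1}),\qquad
\tau_{n+1}=\tau_n+\frac{G(\tau_n)+o(1)}{E_n^2},
\]
where
\[
G(\tau)=\frac14\int_{-\pi}^\pi\big((aa')(\tau+s)-(aa')(\tau)\big)
\cot\frac s2\dd s .
\]
\end{lemma}

\begin{proof}
On $[t_n,t_{n+1}]$, $E$ is comparable to $E_n$ and $\tau'=O(E_n^{-1})$.
We use $s\in[-\pi,\pi]$, reduced modulo $2\pi$, as the independent
variable. Then $t=\tau_n+s+O(E_n^{-1})$ modulo $2\pi$, and
$\mathrm dt/\mathrm ds=1+O(E_n^{-1})$. One has
\[
x=2|\kappa|(1-\cos s+\eta),\qquad
\eta=\frac E{|\kappa|}-1=\frac{a^2}{8E^2}\big(1+O(E^{-2})\big).
\]
So $x$ is comparable to $E_n(s^2+E_n^{-2})$, and $\int\mathrm dt/x=O(1)$.
Hence $E=E_n+O(1)$.

With $\eta_n=a(\tau_n)^2/(8E_n^2)$ we now have
$|\eta-\eta_n|\le C\eta_n(|s|+E_n^{-1})$. Replacing $\eta$ by $\eta_n$
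therefore changes $1-\cos s+\eta$ by a factor $1+O(E_n^{-1})$. Thus
\[
\frac{\mathrm dE}{\mathrm ds}
=\frac{(aa')(\tau_n+s)+O(E_n^{-1})}{4E_n(1-\cos s+\eta_n)},\qquad
\frac{\mathrm d\tau}{\mathrm ds}
=\frac{\big((aa')(\tau_n+s)+O(E_n^{-1})\big)\sin s}{4E_n^2(1-\cos s+\eta_n)} .
\]
In the first equation we expand the numerator at $s=0$ and use
\[
\int_{-\pi}^\pi\frac{\mathrm ds}{1-\cos s+\eta_n}
=\frac{2\pi}{\sqrt{\eta_n(2+\eta_n)}} .
\]
The constant term gives $\pi a'(\tau_n)+O(E_n^{-1})$. The linear term is
odd, and the quadratic remainder contributes $O(E_n^{-1})$.

In the second equation the constant $(aa')(\tau_n)$ integrates to zero by
parity, and the error term contributes $O(E_n^{-3}\log E_n)$. The rest,
multiplied by $E_n^2$, differs from $G(\tau_n)$ by $o(1)$, by dominated
convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Write the function (\ref{eq:w}) as $w=w_0+\Re(\beta e^{it})$, and put
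$L=w_0E+\Re(\beta\kappa)$. By (\ref{eq:cl}) and $x\le4E$,
\[
L'=\frac{w\,aa'}{2x}\ge\frac{w\,aa'}{8E}\ge0 .
\]
Suppose $L$ were bounded above. Then $\sum_n1/E(2\pi n)<\infty$, so
$E\to\infty$. Lemma~\ref{lem:passage} would give $E(t)=O(t)$,
contradicting the convergence of the series. Hence $L\to+\infty$. As
$|L|\le CE$, also $E\to\infty$.

Now $L=|\kappa|\,w(\tau)+w_0(E-|\kappa|)$, and the last term tends to
zero. So $w(\tau(t))>0$ for large $t$. After a shift by a multiple of
$2\pi$, $\tau(t)$ therefore stays in $]t_-,t_+[$.

The function $G$ is continuous. At a critical point $\tau$ of $a$,
integration by parts gives
\[
G(\tau)=\frac1{16}\int_{-\pi}^\pi
\frac{a(\tau+s)^2-a(\tau)^2}{\sin^2(s/2)}\dd s .
\]
Thus $G(t_-)>0>G(t_+)$. By Lemma~\ref{lem:passage}, the steps
$\tau_{n+1}-\tau_n$ tend to zero. For large $n$ they are positive when
$\tau_n$ is near $t_-$, and negative when it is near $t_+$. Consequently
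the sequence $\tau_n$ eventually remains in a compact subset of
$]t_-,t_+[$, on which $a'$ has a positive lower bound.

It follows that $E_n\ge cn$ for large $n$. The second recurrence now gives
$\tau_n=\tau_\infty+O(1/n)$ with $a'(\tau_\infty)>0$. The first then gives
$E_n=\pi a'(\tau_\infty)n+O(\log n)$. Since $t_n=2\pi n+O(1)$, the bounds
on $[t_n,t_{n+1}]$ in Lemma~\ref{lem:passage} yield the asserted
asymptotics of $I=E-a/2$ and $\varphi=t-\tau-\pi/2$.
\end{proof}

\end{document}
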